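\documentclass{amsart}

\usepackage[sort&compress, round]{natbib}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bU}{{\boldsymbol{U}}}
\newcommand{\fu}{{\mathfrak{u}}}
\newcommand{\fv}{{\mathfrak{v}}}
\newcommand{\Y}{{\mathfrak Y}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}
\newcommand{\dt}{{\mathrm{det}}}
\newcommand{\rn}{{\mathrm{ran}}}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\decay}{decay}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\App}{App}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
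\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{exmp}[lemma]{Example}
\newtheorem{defi}[lemma]{Definition}

\begin{document}

\title[Linear Problems on Countable Tensor Products]
{The Complexity of Linear Problems on Countable Tensor Products
of Reproducing Kernel Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Integration and $L^2$-approximation of functions of infinitely many
variables have so far been analyzed mostly by comparison with weighted
spaces that are built from a single univariate kernel. We treat
arbitrary countable tensor products of reproducing kernel Hilbert
spaces, together with tensor product operators into Hilbert spaces.
We show that interactions between the variables have no effect on the
optimal order of convergence: for unrestricted subspace sampling this
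order is the same as on the subspace of sums of univariate terms.
This holds for deterministic and for randomized algorithms, and it
leads to formulas for the order in terms of univariate minimal errors.
With dyadic blocks in place of single variables the result extends to
nested subspace sampling and to unit cost. As applications we determine
the order for Hermite spaces with Fourier weights of polynomial or
(sub-)exponential growth, we show that randomized $L^2$-approximation
attains the order of the singular values on every Hermite space, and we
determine the order of $L^2$-approximation from function values for
nested subspace sampling.
\end{abstract}

\maketitle

\section{Introduction}

We study linear problems for functions of infinitely many variables.
The functions belong to a countable tensor product
\[
H := \bigotimes_{j \in \N} H(k_j)
\]
of reproducing kernel Hilbert spaces (RKHSs), and the operator to be
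approximated is a tensor product $S := \bigotimes_{j \in \N} S_j$ with
values in a Hilbert space. The main instances are integration with
respect to a product measure and the embedding into the corresponding
$L^2$-space.

Algorithms have access to function values. An anchor $(a_j)_{j\in\N}$
is fixed, and the variable $j$ is called active at a point $\bx$ if
$x_j \neq a_j$. In the unrestricted subspace sampling model of
\citet{KSWW10} the cost of a function value is the number of active
variables, or a function of this number. The basic task is to determine
$\dec(S)$, the polynomial order at which the minimal worst-case error
tends to zero as the cost increases.

We first review what is known. For weighted spaces, where
$k_j = 1 + \gamma_j \cdot m$ with a single kernel $m$ that vanishes at
the anchor, sharp results are due to \citet{PW11} and \citet{Was12}.
For weights that are not of product form see \citet{DG14} and
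\citet{GKR26}. Further spaces have been treated by embedding them
between two weighted spaces, see \citet{GHHR17,GHHRW19}. Countable
tensor products of Hermite spaces and of spaces with Gaussian kernels
were constructed by \citet{GHHR22} with this task in view, and the
embedding approach was applied to them in \citet{GHRR24} and
\citet{GRR25}. For spaces that are defined by Fourier weights
$\alpha_{\nu,j}$ and for deterministic algorithms, the general result
in this line of work reads
\begin{equation}\label{g1}
\min\Bigl(\dec(S_1), \frac{\decay((\gamma_j)_j)-1}{2}\Bigr)
\leq \dec(S) \leq
\min\Bigl(\dec(S_1), \frac{\decay((\alpha_{1,j}^{-1})_j)-1}{2}\Bigr)
\end{equation}
with $\gamma_j := \sup_{\nu} \alpha_{\nu,1}/\alpha_{\nu,j}$. The two
bounds need not match, and every factor has to be comparable with the
first one. In the randomized setting the available lower bounds for the
error refer to restricted classes of algorithms, see
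\citet{Gne13}. We do not know of any sharp result for general tensor
products.

Our main result applies to all of them. Let $H_j^0$ be the space of
functions in $H(k_j)$ that vanish at $a_j$, and let $S^{(1)}$ be the
restriction of $S$ to the first-order part $\bigoplus_j H_j^0$ of $H$.
If $k_j(\cdot,a_j)=1$, this part consists of the sums
$\sum_j f_j(x_j)$ with $f_j \in H_j^0$. We show that
\[
\dec(S) = \dec(S^{(1)})
\]
for deterministic as well as for randomized algorithms, which may be
adaptive and nonlinear. See Theorem~\ref{t1}. Apart from a
normalization we only require that $S$ is bounded. No smoothness and no
relation between the factors is assumed.

The first-order problem can be solved in terms of the factors. Let
$S_j^0$ be the restriction of $S_j$ to $H_j^0$. We split it into its
component $\xi_j$ in the direction of $S_j k_j(\cdot,a_j)$, which is a
functional, and the orthogonal remainder $T_j$. With $e_n$ denoting the
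minimal error for $n$ function values, and with the decay taken over
both indices $n$ and $j$, we obtain
\[
\dec^\dt(S) = \min \Bigl( \decay\bigl(e_n^\dt(T_j)\bigr),\;
\decay\bigl(e_n^\dt(\xi_j)/\sqrt{n+1}\bigr) - \tfrac12 \Bigr)
\]
in full generality, and
\[
\dec^\rn(S) = \decay\bigl(e_n^\rn(S_j^0)\bigr)
\]
under a square-summability assumption. See Theorem~\ref{t2}. In
particular, the deterministic rate is now known exactly also where the
bounds in \eqref{g1} differ.

The factors may themselves be multivariate spaces. By merging the
variables into dyadic blocks we therefore also cover the two other cost
models in common use, namely nested subspace sampling and unit cost per
function value. See Example~\ref{e1} and Corollary~\ref{c1}. For nested
subspace sampling, $L^2$-approximation has been studied by
\citet{HGW23} for algorithms that use general linear functionals, with
matching bounds for ANOVA spaces. We obtain the exact order for function
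values in the non-ANOVA case, see Theorem~\ref{t5}.

Next we describe the results for Hermite spaces. For arbitrary Fourier
weights, randomized $L^2$-approximation from function values attains
the order of the singular values. If this order exceeds $1/2$, then the
order of deterministic $L^2$-approximation is the minimum of this order
and the order of deterministic integration. See Theorem~\ref{t3}. For
Fourier weights of polynomial or (sub-)exponential growth we determine
the order explicitly for both problems, in both settings, and for every
anchor, see Theorem~\ref{t4}. It turns out that the upper bound in
\eqref{g1} does not hold for the anchor zero, see Remark~\ref{r2}.

The proof of the main result runs as follows. An algorithm for
$S^{(1)}$, used once for each of $m$ variables, yields an algorithm for
all interactions of order $m$ simultaneously. This lifting is modeled on
second quantization, and it does not increase the product of the norms.
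We measure approximability by a quantity that is submultiplicative under
the lifting and that becomes small once finitely many variables are
removed. The sum over $m$ then converges geometrically. The resulting
algorithms are related to the construction of \citet{Smo63}, to its
randomized version as studied in \citet{GW20}, and to the multivariate
decomposition method of \citet{KSWW10} and \citet{PW11}. In contrast to
those methods, they treat the algorithms for $S^{(1)}$ as a black box.

The paper has the following structure. Section~\ref{s2} introduces the
algorithms, the spaces, and the cost models. The reduction to the
first-order problem is proved in Section~\ref{s3}, and the formulas for
the decay are derived in Section~\ref{s4}. Hermite spaces are the
subject of Section~\ref{s5}, and nested subspace sampling is the subject
of Section~\ref{s6}. The appendix contains the proof of an auxiliary
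fact about randomized algorithms.

We finish with some notation. All Hilbert spaces are real and separable,
and $\bU$ is the set of finite subsets of $\N$. For a countable family
$z=(z_i)_i$ of non-negative numbers we put
\[
\decay(z) := \sup \Bigl\{ \tau > 0 \colon \sum_i z_i^{1/\tau} < \infty
\Bigr\}
\]
with $\sup \emptyset := 0$. Equivalently, $\decay(z)$ is the supremum
of all $\tau>0$ such that $\#\{i \colon z_i > t\} = O(t^{-1/\tau})$ as
$t \to 0$. For a bounded operator $X$ and $n \in \N_0$, the singular
value $s_n(X)$ is the distance of $X$ from the operators of rank at most
$n$, and $\|X\|_p^p := \sum_n s_n(X)^p$. The symbol $\lesssim$ hides
constants that do not depend on the running indices.

\section{The Setting}\label{s2}

\subsection{Algorithms and Minimal Errors}

A \emph{problem} consists of an RKHS $H$ on a set $D$, a bounded linear
operator $S$ from $H$ into a Hilbert space $G$, and a function
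$\cost \colon D \to [1,\infty[$. We denote it by $S$ for short.

A deterministic algorithm $B$ evaluates $f \in H$ at finitely many nodes
and returns an element of $G$. The choice of each node and the decision
to stop may depend on the values observed so far. The cost for the input
$f$ is the sum of the costs of the nodes. A randomized algorithm depends
in addition on an element $\omega$ of a probability space $\Omega$. As
usual, the representers and costs of the nodes, the decision to stop,
and the output are assumed to depend measurably on $\omega$ and on the
observed values. The error and the cost of $B$ are the suprema of
$(\E \|Sf - Bf\|^2)^{1/2}$ and of the expected cost over the unit ball
of $H$.

For $N \geq 1$ we use $e_N^\dt(S)$ and $e_N^\rn(S)$ to denote the
infimum of the errors of all deterministic and of all randomized
algorithms with cost at most $N$. We put $e_0(S) := \|S\|$ and
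\[
\dec(S) := \decay\bigl((e_N(S))_{N \in \N}\bigr).
\]
Statements without a superscript refer to either setting.

A \emph{linear} algorithm has the form $Af = \sum_{i=1}^n f(x_i) \cdot
z_i$ with fixed $x_i \in D$ and $z_i \in G$. A \emph{simple} algorithm
is a random linear algorithm with finitely many realizations, and $c(A)$
denotes the largest cost of a realization. We regard $A$ and $S$ as
operators from $H$ into $L^2(\Omega,G)$, so that the error of $A$ is
the operator norm $\|S-A\|$. In the deterministic setting $\Omega$ is a
single point.

\begin{prop}\label{p1}
\begin{itemize}
\item[(i)]
In the deterministic setting it suffices to consider linear algorithms.
The smallest error for a given finite set of nodes is $\|S|_Z\|$, where
$Z$ is the space of functions that vanish at these nodes.
\item[(ii)]
For $N \in \N$ we have $s_{32N}(S) \leq 46 \cdot e_N^\rn(S)$. If $S$ is
compact and $\eps > e_N^\rn(S)$, then there exists a simple algorithm
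$A$ with $c(A) \leq 16 N$ and $\|S-A\| \leq 32 \eps$.
\end{itemize}
\end{prop}

Part (i) is classical. The nodes used for $f=0$ do not distinguish $f$
from $-f$ if $f \in Z$, and the composition of $S$ with the orthogonal
projection onto $Z^\perp$ is a linear algorithm with error $\|S|_Z\|$.
Part (ii) is proved in the appendix. It shows that $\dec(S)=0$ unless
$S$ is compact. Hence, in both settings, \emph{$\dec(S)$ does not change
if only simple algorithms with cost $c(A)$ are admitted.}

In the applications we use two known results on $L^2$-approximation.
Let $S$ be the embedding of $H$ into an $L^2$-space, and let $\cost=1$.
There is a universal constant $c \in \N$ such that
\begin{equation}\label{g2}
e^\dt_{cn}(S)^2 \leq \frac1n \sum_{k \geq n} s_k(S)^2
\end{equation}
for $n \in \N$, see \citet[Thm.~1]{DKU23}, and, for probability
measures,
\begin{equation}\label{g3}
e^\rn_{cn}(S) \leq c \cdot s_n(S),
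\end{equation}
see \citet{CD22}. Let $0 < p \leq 2$. Since
$s_k(S) \leq n^{-1/p} \|S\|_p$ for $k \geq n$, the estimate \eqref{g2}
implies
\begin{equation}\label{g4}
e^\dt_n(S) \leq C_p \cdot \|S\|_p \cdot (n+1)^{-1/p},
\qquad n \in \N_0,
\end{equation}
where $C_p$ depends on $p$ only.

\subsection{Countable Tensor Products}

For every $j \in \N$ let $H_j := H(k_j)$ be an RKHS on a set $D_j$, let
$a_j \in D_j$, and let $S_j \colon H_j \to G_j$ be a bounded linear
operator into a Hilbert space. We put $v_j := k_j(\cdot,a_j)$ and
$w_j := S_j v_j$, and we assume that
\begin{equation}\label{g5}
\|v_j\| = \|w_j\| = 1 \quad \text{for all $j \in \N$}
\qquad \text{and} \qquad
\prod_{j \in \N} \|S_j\| < \infty.
\end{equation}
Whenever $w_j \neq 0$, the first condition can be achieved by
multiplying $k_j$ and $S_j$ by constants.

Let $H$ and $G$ be the incomplete tensor products, in the sense of
\citet{Neu39}, of the spaces $H_j$ and $G_j$ based on the unit vectors
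$v_j$ and $w_j$. By \eqref{g5}, $S := \bigotimes_j S_j$ is a bounded
operator from $H$ to $G$. See \citet[App.~A]{GHHR22} for these notions.
For $\bx \in \times_j D_j$ we put
\[
\Act(\bx) := \{ j \in \N \colon x_j \neq a_j\},
\]
and $\Y$ denotes the set of all $\bx$ with $\Act(\bx) \in \bU$. The
tensors $\bigotimes_j k_j(\cdot,x_j)$ with $\bx \in \Y$ span a dense
subspace of $H$, so that $H$ is the RKHS on $\Y$ with kernel
$\prod_j k_j(x_j,y_j)$.

Let $H_j^0 := \{ f \in H_j \colon f(a_j)=0\}$ and $G_j^0$ be the
orthogonal complements of $v_j$ and $w_j$. For $\fu \in \bU$ we regard
$H_\fu^0 := \bigotimes_{j \in \fu} H_j^0$ as a subspace of $H$ by
inserting $v_j$ for $j \notin \fu$, and we proceed in the same way for
$G_\fu^0$. Then
\[
H = \bigoplus_{\fu \in \bU} H_\fu^0
\qquad \text{and} \qquad
G = \bigoplus_{\fu \in \bU} G_\fu^0 .
\]
Let $f_\fu$ be the component of $f \in H$ in $H_\fu^0$, and let $\Pi_m$
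be the orthogonal projection onto the sum of the spaces $H_\fu^0$ with
$|\fu|=m$. The projection of $H_j$ onto $H_j^0$ is
$f \mapsto f - f(a_j) \cdot v_j$. Therefore
\begin{equation}\label{g6}
f_\fu\bigl((x_j)_{j \in \fu}\bigr) =
\sum_{\fv \subseteq \fu} (-1)^{|\fu \setminus \fv|} \cdot
\prod_{j \in \fu \setminus \fv} v_j(x_j) \cdot f(\bx^\fv),
\end{equation}
where $\bx^\fv$ has the components $x_j$ for $j \in \fv$ and $a_j$
otherwise. For $v_j=1$ this is the usual anchored decomposition. For the
same reason, $S_j^0 := S_j|_{H_j^0}$ satisfies
\begin{equation}\label{g7}
e_{n+1}(S_j) \leq e_n(S_j^0).
\end{equation}
Here and below, function values cost one in all problems that involve
only a single factor.

We write
\[
S_j^0 f = \xi_j(f) \cdot w_j + T_j f
\]
with a functional $\xi_j$ on $H_j^0$ and an operator
$T_j \colon H_j^0 \to G_j^0$. Moreover, we put $G_0^0 := \R$ as well as
\[
\HH := \bigoplus_{j \in \N} H_j^0
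\qquad \text{and} \qquad
\GG := \bigoplus_{j \in \N_0} G_j^0 .
\]
We identify $\HH$ with $\Pi_1 H$, and $\GG$ with the sum of the spaces
$G_\fu^0$ with $|\fu| \leq 1$. Each $G_j$ is identified with the
subspace $G_0^0 \oplus G_j^0$ of $\GG$.

\begin{defi}
Let $c_j \geq 1$ for $j \in \N$. The \emph{first-order problem} is the
restriction $S^{(1)} \colon \HH \to \GG$ of $S$, i.e.,
\[
S^{(1)} (f_j)_{j} = \Bigl( \sum_{j \in \N} \xi_j(f_j),\, T_1 f_1,\,
T_2 f_2, \dots \Bigr).
\]
Here $\HH$ is regarded as an RKHS on the disjoint union of the sets
$D_j$, and a value $f_j(x)$ costs $c_j$.
\end{defi}

For closed subspaces $Z_j \subseteq H_j^0$ and $Z := \bigoplus_j Z_j$ we
clearly have
\begin{equation}\label{g8}
\|S^{(1)}|_Z\|^2 \leq
\sum_{j \in \N} \|\xi_j|_{Z_j}\|^2 + \sup_{j \in \N} \|T_j|_{Z_j}\|^2
\leq 2 \, \|S^{(1)}|_Z\|^2 .
\end{equation}
We use $P_{\leq J}$ and $P_{>J}$ to denote the projections of $\HH$ onto
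the components $j \leq J$ and $j > J$, and we put
\[
\delta_J := \|S^{(1)} P_{>J}\|.
\]

\subsection{Cost Models}

Let $\cost \colon \Y \to [1,\infty[$. We consider the following
conditions, where $\kappa \geq 1$ is a constant:
\begin{itemize}
\item[(C1)]
$\cost(\bx) \leq \kappa \cdot \prod_{j \in \Act(\bx)} (\kappa c_j)$ for
all $\bx \in \Y$,
\item[(C2)]
$\sum_{j \in \Act(\bx)} c_j \leq \kappa \cdot \cost(\bx)$ for all
$\bx \in \Y$,
\item[(C3)]
$c_j = 1$ for all $j \in \N$, and
$\decay((\delta_J)_{J \in \N}) = \infty$.
\end{itemize}

\begin{exmp}\label{e1}
In the \emph{unrestricted subspace sampling model} we have
$\cost(\bx) = \$(|\Act(\bx)|)$, and throughout this paper we assume that
\[
\max(1,k/\kappa) \leq \$(k) \leq \kappa^{k+1}, \qquad k \in \N_0.
\]
Then (C1) and (C2) hold with $c_j := 1$.

In the \emph{nested subspace sampling model}, see \citet{CDMR09} and
\citet{HMNR10}, we have
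\[
\cost(\bx) = \bigl(\max (\Act(\bx) \cup \{1\})\bigr)^\beta
\]
with $\beta > 0$. Here we merge the variables in each of the blocks
\[
B_\ell := \{2^{\ell-1},\dots,2^\ell-1\}, \qquad \ell \in \N,
\]
into a single variable. This changes neither $H$ nor $S$, but the new
factors are the operators $S_{B_\ell} := \bigotimes_{j \in B_\ell} S_j$.
For these factors (C1) and (C2) hold with $c_\ell := 2^{\ell \beta}$.

In the \emph{unit cost model} we have $\cost=1$. Then (C1) is trivial,
and (C3) will be verified for the blocks $B_\ell$ in
Corollary~\ref{c1}.
\end{exmp}

\section{Reduction to the First-Order Problem}\label{s3}

\subsection{Expansions}

Fix $\tau > 0$ and put $\theta := 1/(1+\tau)$. An \emph{expansion} of a
problem $X$ is a countable family of simple algorithms $\Delta_i$ on a
common probability space such that $\sum_i \|\Delta_i\| < \infty$ and
$\sum_i \Delta_i = X$. We define
\[
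[X] := \inf \sum_i \|\Delta_i\|^\theta \cdot c(\Delta_i)^{1-\theta}
\in [0,\infty],
\]
where the infimum extends over all expansions. Since $c(\Delta) \geq 1$
unless $\Delta=0$, the finiteness of this sum already implies
$\sum_i \|\Delta_i\| < \infty$. The first part of the next lemma is the
familiar thresholding argument of Stechkin.

\begin{lemma}\label{l1}
\begin{itemize}
\item[(i)]
If $[X] < \infty$, then $\dec(X) \geq \tau$.
\item[(ii)]
Let $\tau' > \tau$ and $\|X\| \leq \delta \leq C$ with $\delta>0$.
Assume that for every real $N \geq 1$ there is a simple algorithm $A$
with $c(A) \leq N$ and $\|X-A\| \leq C N^{-\tau'}$. Then
\[
[X] \leq C' \cdot \delta^{\theta (1-\tau/\tau')},
\]
where $C'$ depends only on $C$, $\tau$, and $\tau'$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider an expansion for which the sum in the definition of $[X]$ has
a finite value $V$. For $t>0$ let $I$ be the set of all $i$ with
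$\|\Delta_i\| > t \cdot c(\Delta_i)$. Then
\[
\sum_{i \in I} c(\Delta_i) \leq V t^{-\theta}
\qquad \text{and} \qquad
\sum_{i \notin I} \|\Delta_i\| \leq V t^{1-\theta}.
\]
In particular, $I$ is finite, and $\sum_{i \in I} \Delta_i$ is a simple
algorithm. Since $(1-\theta)/\theta = \tau$, we obtain (i).

For (ii) put $A_0 := 0$. For $\ell \in \N$ choose $A_\ell$ with
$\|X-A_\ell\| \leq \delta 2^{-\ell}$ and
$c(A_\ell) \leq N_\ell := (C 2^\ell/\delta)^{1/\tau'}$. The differences
$\Delta_\ell := A_\ell - A_{\ell-1}$ form an expansion of $X$ with
$\|\Delta_\ell\| \leq 3 \delta 2^{-\ell}$ and
$c(\Delta_\ell) \leq 2 N_\ell$. Hence
\[
[X] \leq 3 \, C^{(1-\theta)/\tau'} \cdot \sum_{\ell \in \N}
(\delta 2^{-\ell})^{\theta (1-\tau/\tau')}.
\qedhere
\]
\end{proof}

\subsection{Lifting to Higher Orders}

Let $m \in \N$. For a tuple $\bj = (j_1,\dots,j_m)$ of pairwise distinct
indices and for $f \in H$ we use
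$f_\bj \in H_{j_1}^0 \otimes \dots \otimes H_{j_m}^0$ to denote the
component $f_{\{j_1,\dots,j_m\}}$ with its factors arranged in this
order. We define $E_m \colon H \to \HH^{\otimes m}$ by
\[
E_m f := (m!)^{-1/2} \cdot \sum_{\bj} f_\bj .
\]
The summands are orthogonal, and each set of cardinality $m$ occurs $m!$
times. Hence $\|E_m f\| = \|\Pi_m f\|$.

The space $\GG^{\otimes m}$ is the orthogonal sum of the spaces
$G_{i_1}^0 \otimes \dots \otimes G_{i_m}^0$ with
$i_1,\dots,i_m \in \N_0$. We define $M_m \colon \GG^{\otimes m} \to G$
on each of these spaces as follows. If the non-zero indices among
$i_1,\dots,i_m$ are pairwise distinct and form the set $\fv$, then $M_m$
is $(m!)^{-1/2}$ times the canonical isometry onto $G_\fv^0$. Otherwise
$M_m$ is zero. A set $\fv$ with $|\fv| \leq m$ arises from
$m!/(m-|\fv|)! \leq m!$ tuples. The Cauchy-Schwarz inequality and the
orthogonality of the spaces $G_\fv^0$ thus yield $\|M_m\| \leq 1$.

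For bounded operators $A_i \colon \HH \to L^2(\Omega_i,\GG)$ we put
\[
\Gamma_m(A_1,\dots,A_m) := M_m (A_1 \otimes \dots \otimes A_m) E_m .
\]
This is an operator from $H$ into
$L^2(\Omega_1 \times \dots \times \Omega_m,G)$, where $M_m$ acts
pointwise. Thus the $A_i$ are run independently.

\begin{lemma}\label{l2}
The mapping $\Gamma_m$ is multilinear and has the following properties.
\begin{itemize}
\item[(i)]
$\|\Gamma_m(A_1,\dots,A_m)\| \leq \prod_{i=1}^m \|A_i\|$.
\item[(ii)]
$\Gamma_m(S^{(1)},\dots,S^{(1)}) = S \Pi_m$.
\item[(iii)]
If $A_i = A_i P_{\leq J}$ for more than $J$ indices $i$, then
$\Gamma_m(A_1,\dots,A_m)=0$.
\item[(iv)]
Assume that {\rm (C1)} holds. If $A_1,\dots,A_m$ are simple algorithms
for $S^{(1)}$, then $\Gamma_m(A_1,\dots,A_m)$ is a simple algorithm for
$S$ with
\[
c\bigl(\Gamma_m(A_1,\dots,A_m)\bigr) \leq
\kappa \cdot (2\kappa)^m \cdot \prod_{i=1}^m c(A_i).
\]
\end{itemize}
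\end{lemma}

\begin{proof}
Statement (i) follows from $\|E_m\|, \|M_m\| \leq 1$, since the operator
norm is multiplicative for tensor products of Hilbert spaces.

For (ii) it suffices to consider $f = \bigotimes_{j \in \fu} f_j \in
H_\fu^0$ with $|\fu|=m$. Recall that $S^{(1)} f_j = S_j f_j$ belongs to
$G_0^0 \oplus G_j^0$. Hence no non-zero index is repeated in
$(S^{(1)})^{\otimes m} f_\bj$, and
\[
M_m (S^{(1)})^{\otimes m} f_\bj = (m!)^{-1/2} \cdot S f
\]
for each of the $m!$ orderings $\bj$ of $\fu$. This implies (ii).

Statement (iii) holds because the tuples $\bj$ in the definition of
$E_m$ have at most $J$ entries in $\{1,\dots,J\}$.

For (iv) we fix a realization of every $A_i$. Then
$(A_1 \otimes \dots \otimes A_m) E_m f$ is a sum with one term for each
choice of a node $x_{j_i} \in D_{j_i}$ of $A_i$, $i=1,\dots,m$. This
term vanishes unless $j_1,\dots,j_m$ are pairwise distinct. In the
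latter case it is a fixed vector times $f_\fu((x_j)_{j \in \fu})$ with
$\fu := \{j_1,\dots,j_m\}$. By \eqref{g6} and (C1) this number is a
linear combination of $2^m$ values of $f$, each of which costs at most
$\kappa^{m+1} \prod_{i} c_{j_i}$. Summing over all choices of nodes we
obtain (iv).
\end{proof}

\subsection{The Main Result}

\begin{theo}\label{t1}
Assume that {\rm (C1)} is satisfied, together with {\rm (C2)} or
{\rm (C3)}. Then
\[
\dec^\dt(S) = \dec^\dt(S^{(1)})
\qquad \text{and} \qquad
\dec^\rn(S) = \dec^\rn(S^{(1)}).
\]
\end{theo}

\begin{proof}
We treat both settings at once. By Proposition~\ref{p1} we may confine
ourselves to simple algorithms.

First we show that $\dec(S) \geq \dec(S^{(1)})$, using only (C1). Let
$0 < \tau < \tau' < \dec(S^{(1)})$. There is a constant
$C \geq \|S^{(1)}\|$ such that for every $N \geq 1$ some simple
algorithm $A$ satisfies $c(A) \leq N$ and
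$\|S^{(1)}-A\| \leq C N^{-\tau'}$. Every such algorithm involves only
finitely many components of $\HH$. Hence
$\delta_J \leq \|S^{(1)}-A\|$ for large $J$, and we conclude that
$\delta_J \to 0$.

Put $X := S^{(1)} P_{\leq J}$ and $Y := S^{(1)} P_{>J}$. The algorithms
$A P_{\leq J}$ and $A P_{>J}$ show that Lemma~\ref{l1}.(ii) applies to
$X$ and to $Y$, with a constant $C$ that does not depend on $J$.
Therefore $[X] < \infty$ for every $J$, and $[Y] \to 0$ as
$J \to \infty$. We fix $J$ such that
\begin{equation}\label{g9}
2 \kappa \cdot [Y] \leq 1/2.
\end{equation}

Let $Z_1,\dots,Z_m \in \{X,Y\}$. We choose an expansion of each $Z_i$,
on separate probability spaces, and insert these expansions into
$\Gamma_m$. Due to multilinearity and Lemma~\ref{l2}.(i) and (iv), this
yields an expansion of $\Gamma_m(Z_1,\dots,Z_m)$, and
\[
[\Gamma_m(Z_1,\dots,Z_m)] \leq \kappa \cdot (2\kappa)^m \cdot
\prod_{i=1}^m [Z_i].
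\]
By Lemma~\ref{l2}.(ii), $S\Pi_m = \Gamma_m(X+Y,\dots,X+Y)$. When we
multiply out, the terms with more than $J$ arguments $X$ vanish by
Lemma~\ref{l2}.(iii). Using \eqref{g9} we obtain
\[
[S \Pi_m] \leq \kappa \cdot \sum_{i=0}^{\min(J,m)} \binom{m}{i} \cdot
(2\kappa \cdot [X])^i \cdot 2^{-(m-i)} \lesssim m^J \cdot 2^{-m}.
\]
Moreover, $S\Pi_0$ is itself a linear algorithm, whose only node is the
anchor. Consequently $\sum_{m \geq 0} [S\Pi_m] < \infty$. We join nearly
optimal expansions of all the operators $S\Pi_m$ on the product of their
probability spaces. The resulting series converges absolutely, and its
sum coincides with $S$ on each of the spaces $\Pi_m H$. It is therefore
an expansion of $S$, and $[S] < \infty$. Now Lemma~\ref{l1}.(i) yields
$\dec(S) \geq \tau$.

For the reverse inequality let $A$ be a simple algorithm for $S$ with
$c(A) \leq N$. Let $A^{(1)}$ be its restriction to $\HH$, followed by
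the orthogonal projection of $G$ onto $\GG$. Then
$\|S^{(1)} - A^{(1)}\| \leq \|S-A\|$. For $f = (f_j)_j \in \HH$ and
$\bx \in \Y$ we have
\[
f(\bx) = \sum_{j \in \Act(\bx)} f_j(x_j) \cdot \prod_{i \neq j} v_i(x_i).
\]
Under (C2), $A^{(1)}$ is thus a simple algorithm for $S^{(1)}$ with cost
at most $\kappa N$, and the claim follows. Under (C3) we use
$A^{(1)} P_{\leq J}$ instead. Since $A$ has at most $N$ nodes, this
algorithm costs at most $JN$, and its error is at most
$\|S-A\| + \delta_J$. For $J := \lceil N^\eta \rceil$ with $\eta>0$ the
term $\delta_J$ decays faster than every power of $N$. Hence
$\dec(S^{(1)}) \geq \dec(S)/(1+\eta)$ for every $\eta>0$.
\end{proof}

\begin{rem}
The proof turns algorithms for $S^{(1)}$ into algorithms for $S$ that
are linear and non-adaptive. It uses only the nodes, the coefficients,
and error bounds of the given algorithms. The theorem concerns the
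polynomial order; the interactions may contribute factors $N^{o(1)}$.
\end{rem}

\section{The Decay in Terms of the Factors}\label{s4}

In this section $c_j=1$ for all $j \in \N$. All families are indexed by
$n \in \N_0$ and $j \in \N$, unless stated otherwise.

\begin{lemma}\label{l3}
In both settings, $\dec(S^{(1)}) \leq \decay(e_n(S_j^0))$.
\end{lemma}

\begin{proof}
Consider a simple algorithm for $S^{(1)}$ with cost at most $N$ and
error $\eps$, and let $N_j$ be the expected number of its nodes in
$D_j$. Restricting it to $H_j^0$ we get
$e_{\lceil N_j \rceil}(S_j^0) \leq \eps$. If $N_j \leq 1/2$, then the
restriction vanishes with probability at least $1/2$, so that
$e_0(S_j^0) \leq \sqrt2 \eps$. Therefore
\[
\#\{(n,j) \colon e_n(S_j^0) > \sqrt2 \eps\} \leq
\sum_{j \colon N_j > 1/2} \lceil N_j \rceil \leq 2N.
\qedhere
\]
\end{proof}

\begin{theo}\label{t2}
Consider the unrestricted subspace sampling model.
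\begin{itemize}
\item[(i)]
We have
\[
\dec^\dt(S) = \min \Bigl( \decay\bigl(e_n^\dt(T_j)\bigr),\;
\decay\bigl(e_n^\dt(\xi_j)/\sqrt{n+1}\bigr) - \tfrac12 \Bigr).
\]
\item[(ii)]
If $\sum_{j > J} \sum_{n \in \N_0} e_n^\rn(S_j^0)^2 < \infty$ for some
$J \in \N_0$, then
\[
\dec^\rn(S) = \decay\bigl(e_n^\rn(S_j^0)\bigr).
\]
\end{itemize}
\end{theo}

\begin{proof}
By Theorem~\ref{t1} we may replace $S$ by $S^{(1)}$.

We start with (i). Put
\[
F_N := \inf \sup_{j \in \N} e_{n_j}^\dt(T_j)
\qquad \text{and} \qquad
F'_N := \inf \sum_{j \in \N} e_{n_j}^\dt(\xi_j)^2,
\]
where the infima extend over all $n_j \in \N_0$ with
$\sum_j n_j \leq N$. The union of two sets of nodes is at least as good
as either of them. Hence Proposition~\ref{p1}.(i) and \eqref{g8} give
\[
\dec^\dt(S^{(1)}) = \min\bigl(\decay((F_N)_N),\,
\tfrac12 \decay((F'_N)_N)\bigr).
\]
We have $F_N \leq t$ if and only if $e_n^\dt(T_j) > t$ for at most $N$
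pairs $(n,j)$. Thus $\decay((F_N)_N) = \decay(e_n^\dt(T_j))$. With
$z_{n,j} := e_n^\dt(\xi_j)^2/(n+1)$ it remains to prove
\begin{equation}\label{g10}
\decay(z_{n,j}) = \decay((F'_N)_N) + 1.
\end{equation}

Suppose that $\sum_j n_j \leq N$ and
$\sum_j e_{n_j}^\dt(\xi_j)^2 \leq u$ with $u>0$. For every $j$ there are
at most $n_j + e_{n_j}^\dt(\xi_j)^2 \cdot N/u$ indices $n$ with
$z_{n,j} > u/N$. Hence at most $2N$ of the numbers $z_{n,j}$ exceed
$u/N$. Since $(F'_N)_N$ is bounded by \eqref{g8}, this yields
``$\geq$'' in \eqref{g10}.

Conversely, let $0<q<1$ with $V := \sum_{n,j} z_{n,j}^q < \infty$. For
$t>0$ let $n_j$ be the smallest $n$ with $z_{n,j} \leq t$. Then
$\sum_j n_j \leq V t^{-q}$. Furthermore, $e_{n_j}^\dt(\xi_j)^2$ is at
most $2 n_j t$ if $n_j \geq 1$, and it is at most
$t^{1-q} z_{0,j}^q$ if $n_j=0$. Hence
$\sum_j e_{n_j}^\dt(\xi_j)^2 \leq 3 V t^{1-q}$, so that
$\decay((F'_N)_N) \geq 1/q-1$. This completes the proof of \eqref{g10}.

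We turn to (ii), where Lemma~\ref{l3} provides one inequality. The
finitely many components $j \leq J$ can be approximated separately.
Hence it suffices to show that $\dec^\rn(S^{(1)} P_{>J}) \geq 1/p$ for
every $0 < p \leq 2$ with
$\sum_{j>J} \sum_n e_n^\rn(S_j^0)^p < \infty$. We use random weights to
reduce the bias, as in \citet{RG15}. For $j>J$ and $\ell \in \N_0$ put
\[
\eps_{j,\ell} := e^\rn_{2^\ell-1}(S_j^0) + 2^{-j-2^\ell}.
\]
These numbers decrease in $\ell$, and
$\sum_{j,\ell} 2^\ell \eps_{j,\ell}^p < \infty$; the same then holds
with the exponent $2$. By Proposition~\ref{p1}.(ii) the operators
$S_j^0$ are compact, and there are simple algorithms $A_{j,\ell}$ with
$A_{j,0}=0$ and
\[
c(A_{j,\ell}) \leq 16 \cdot 2^\ell
\qquad \text{and} \qquad
\|S_j^0 - A_{j,\ell}\| \leq 32 \, \eps_{j,\ell}.
\]

Let $0<t<1/2$. We choose $L \in \N$ with $L \lesssim \ln(1/t)$ and
$\sum_{j>J} \eps_{j,L}^2 \leq t^2$, and we choose $J'>J$ with
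$\sum_{j>J'} \|S_j^0\|^2 \leq t^2$. For $J < j \leq J'$ let
$\ell_j \leq L$ be the smallest $\ell$ with $\eps_{j,\ell} \leq t$, and
put
\[
R_j := A_{j,\ell_j} + \sum_{\ell=\ell_j}^{L-1}
\frac{\chi_{j,\ell}}{\pi_{j,\ell}} \cdot (A_{j,\ell+1} - A_{j,\ell}).
\]
Here $\pi_{j,\ell} := \eps_{j,\ell}^2/t^2 \in {]0,1]}$, the
$\chi_{j,\ell}$ are Bernoulli variables with mean $\pi_{j,\ell}$, and
all the $\chi_{j,\ell}$ and $A_{j,\ell}$ are independent. A difference
is evaluated only if $\chi_{j,\ell}=1$.

Each summand of the sum over $\ell$ has norm at most $64 t$, so that
$\|S_j^0 - R_j\| \leq 64 (L+1) t$. Moreover,
$\E R_j = \E A_{j,L}$, so that
$\|S_j^0 - \E R_j\| \leq 32 \eps_{j,L}$. By independence and the
Cauchy-Schwarz inequality, $\|f\| \leq 1$ implies
\begin{align*}
\E \Bigl\| \sum_{J<j\leq J'} (S_j^0 - R_j) f_j \Bigr\|^2
&\leq \sum_{J<j\leq J'} \|S_j^0 - \E R_j\|^2 +
\max_{J<j\leq J'} \|S_j^0 - R_j\|^2 \\
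&\lesssim (L+1)^2 \, t^2 .
\end{align*}
The components $j>J'$ contribute at most $t$ to the error. Finally, we
have $\eps_{j,\ell_j-1} > t$ if $\ell_j \geq 1$, and
$\pi_{j,\ell} \leq (\eps_{j,\ell}/t)^p$ since $p \leq 2$. The expected
cost is therefore at most a constant multiple of
$\sum_{j,\ell} 2^\ell (\eps_{j,\ell}/t)^p \lesssim t^{-p}$.
\end{proof}

For weighted spaces the errors $e_n(\xi_j)$ and $e_n(T_j)$ are
$\gamma_j^{1/2}$ times a sequence that depends only on $n$. In this case
Theorem~\ref{t2}.(i) corresponds to the results of \citet{PW11} and
\citet{Was12}.

In the unit cost model the decay is determined by the
finite-dimensional problems on the dyadic blocks.

\begin{cor}\label{c1}
Let $\cost=1$, and assume that $\decay((\delta_J)_{J\in\N})>0$. Then, in
both settings,
\[
\dec(S) = \decay\bigl( (e_n(S^0_{B_\ell}))_{n \in \N_0,\, \ell \in \N}
\bigr).
\]
\end{cor}

\begin{proof}
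Put $Y := S^{(1)} P_{>J}$. On the sum of the spaces $H_\fu^0$ with
$\fu \neq \emptyset$ and $\min \fu > J$ we have
$S \Pi_m = \Gamma_m(Y,\dots,Y)$ for $m \in \N$. By Lemma~\ref{l2}.(i)
the norm of $S$ on this subspace is at most $\sum_{m \geq 1} \delta_J^m$.
For the merged variables the norm of the first-order problem on the
blocks $\ell > L$ therefore tends to zero exponentially in $L$, so that
(C3) holds. Theorem~\ref{t1} and Lemma~\ref{l3} yield ``$\leq$''.

For the converse, assume that the right-hand side is positive. Let
$0<t<1/2$, and let $n_\ell$ be the number of indices $n$ with
$e_n(S^0_{B_\ell}) > t$. Choose $L \lesssim \ln(1/t)$ such that the
blocks $\ell > L$ contribute at most $t$. By Proposition~\ref{p1} each
block $\ell \leq L$ can be approximated with error at most $64t$ and
cost at most $16 n_\ell$. This gives an algorithm for the first-order
problem with error at most $(64L+1)t$ and cost at most
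$16 \sum_\ell n_\ell$. Theorem~\ref{t1} completes the proof.
\end{proof}

\section{Hermite Spaces}\label{s5}

Let $\mu_0$ be the standard normal distribution, and let
$(h_\nu)_{\nu \in \N_0}$ be the Hermite polynomials, normalized in
$L^2(\mu_0)$.

\subsection{Functions of a Single Variable}

For $r \geq 0$ let $W^r$ be the space of all $f \in L^2(\mu_0)$ with
\[
|f|_r^2 := \sum_{\nu \in \N_0} (\nu+1)^r \cdot
\scp{f}{h_\nu}_{L^2(\mu_0)}^2 < \infty.
\]
It is an RKHS for $r>1/2$, and for $m \in \N$ the norm $|f|_m$ is
equivalent to $\sum_{i \leq m} |f^{(i)}|_0$, see
\citet[Exmp.~3.5]{GHHR22}. Most cases of the following lemma are known,
see \citet{DN24}, \citet[Sec.~4.1]{GHRR24}, \citet{GKS24}, and
\citet{Ngu26}. We include a proof that covers all $r>1/2$.

\begin{lemma}\label{l4}
Let $r>1/2$. For integration on $W^r$ the decay is $r$ in the
deterministic and $r+1/2$ in the randomized setting. For
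$L^2(\mu_0)$-approximation it is $r/2$ in both settings.
\end{lemma}

\begin{proof}
Fix an integer $m \geq r$, and let $0<h\leq 1$. If a linear operator $R$
satisfies $\|Rf\| \lesssim |f|_0$ and $\|Rf\| \lesssim h^m |f|_m$, then
\begin{equation}\label{g11}
\|Rf\| \lesssim h^r \, |f|_r .
\end{equation}
To see this, split the Hermite series of $f$ at $\nu+1 = h^{-2}$. We
divide $[-L,L]$ into $n$ intervals of length $h := 2L/n$, and we use $P$
to denote the orthogonal projection, with respect to the Lebesgue
measure, onto the piecewise polynomials of degree less than $m$. It has
rank $mn$. On each interval the Lebesgue $L^2$-norm of $f-Pf$ is bounded
by that of $f$ and by a constant times that of $h^m f^{(m)}$.

Consider $L^2$-approximation. Let $L \geq 2$ be an integer and
$n \geq L^2$. Then the density of $\mu_0$ varies by a bounded factor on
each interval. By \eqref{g11} the embedding of $W^r$ into
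$L^2(\mu_0|_{[-L,L]})$ satisfies $s_{mn} \lesssim (L/n)^r$. Since
$r>1/2$, the estimate \eqref{g2} provides an algorithm with $O(L^2)$
nodes and error $O(L^{-r})$ on $[-L,L]$. The three-term recurrence for
the $h_\nu$ gives $|x^m f|_0 \lesssim |f|_m$. Hence \eqref{g11} with
$h := 1/L$ yields $|f \cdot 1_{\{|x|>L\}}|_0 \lesssim L^{-r} |f|_r$.
Thus $\dec^\dt \geq r/2$, while $\dec^\rn \leq r/2$ by
Proposition~\ref{p1}.(ii).

Consider integration, and let $\tilde\mu$ be the measure with Lebesgue
density $\exp(-3x^2/4)$. On each interval of length at most one, the
supremum of this density is bounded by a constant times the infimum of
the density of $\mu_0$. For large $n$ and $L^2 := 8r \ln(n)$ we
therefore get
\[
\|f - Pf\|_{L^2(\tilde\mu)} \lesssim
\bigl((L/n)^r + \exp(-L^2/8)\bigr) \cdot |f|_r
\lesssim (L/n)^r \cdot |f|_r .
\]
Let $1/2 < \tau < r$. By \eqref{g4} there are linear algorithms $A_n$
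with $n$ nodes and error $O(n^{-\tau})$ in $L^2(\tilde\mu)$. Since
$d\mu_0/d\tilde\mu \in L^2(\tilde\mu)$, the quadrature formula
$\int A_n f \, d\mu_0$ has error $O(n^{-\tau})$. Next we estimate
$\int (f - A_n f) \, d\mu_0$ by importance sampling from the density
proportional to $\exp(-x^2/4)$. The second moment of a single sample is
a constant times $\|f - A_n f\|^2_{L^2(\tilde\mu)}$, so that $n$ samples
give the error $O(n^{-\tau-1/2})$.

The lower bounds follow as in \citet{Bak59}. Let $\psi \geq 0$ be a
non-zero smooth function with support in $]0,1[$, and let
$f := \sum_{i<n} y_i \psi(n \cdot {} - i)$ with $|y_i| \leq 1$. Then
$|f|_r \leq |f|_0^{1-r/m} |f|_m^{r/m} \lesssim n^r$, and each of the $n$
bumps has an integral of order $1/n$. Every realization of a simple
algorithm with at most $n/2$ nodes misses at least $n/2$ bumps. In the
deterministic setting we take $y_i = 1$ for these and $y_i=0$ otherwise.
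In the randomized setting we average over independent signs $y_i$. This
gives errors of order at least $n^{-r}$ and $n^{-r-1/2}$, respectively.
\end{proof}

\subsection{Functions of Infinitely Many Variables}

We consider the kernels
\[
k_j(x,y) := 1 + \sum_{\nu \in \N} \alpha_{\nu,j}^{-1} \cdot h_\nu(x)
\cdot h_\nu(y)
\]
under the assumptions of \citet[Sec.~3.2]{GHHR22}. That is,
$0 < \alpha_{1,j} \leq \alpha_{2,j} \leq \dots$ and
$\sum_\nu \alpha_{\nu,j}^{-1} \nu^{-1/2} < \infty$ for every $j$, and
\begin{equation}\label{g12}
\sum_{j \geq j_0} \sum_{\nu \in \N} \alpha_{\nu,j}^{-1} < \infty
\end{equation}
for some $j_0 \in \N$. The other constant terms that are admitted there
lead to equivalent norms. Let $H(K)$ be the Hermite space with kernel
$K := \bigotimes_j k_j$, and let $\mu$ be the countable product of
$\mu_0$. We write $\Int$ for integration with respect to $\mu$ and
$\App$ for the embedding into $L^2(\mu)$. Their univariate counterparts,
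restricted to $H_j^0$, are denoted by $\Int_j^0$ and $\App_j^0$. We
use the unrestricted subspace sampling model with an anchor
$a_j := a \in \R$.

This fits into Section~\ref{s2}. Write $k_j(\cdot,a) = 1 + g_j$, where
$\int g_j \, d\mu_0 = 0$. Cram\'er's inequality
$|h_\nu(a)| \leq \exp(a^2/4)$, the bound
$\inf_{\nu,j} \alpha_{\nu,j} > 0$, and \eqref{g12} imply
\begin{equation}\label{g13}
\sum_{j \in \N} (k_j(a,a) - 1) < \infty
\qquad \text{and} \qquad
\sum_{j \in \N} |g_j|_0^2 < \infty .
\end{equation}
Hence the constants that are needed to achieve \eqref{g5} have
convergent, non-zero products. Furthermore, the unit vectors $v_j$ and
$w_j$ lead to the same incomplete tensor products as the constant
functions, namely to $H(K)$ and to $\R$ or $L^2(\mu)$, see
\citet[Sec.~A.3--A.6]{GHHR22}. Up to factors that are bounded from above
and from below, we thus have $\xi_j = \Int_j^0$ and $T_j=0$ for
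integration, and
\begin{equation}\label{g14}
\xi_j(f) = \int_\R f \cdot (1+g_j) \, d\mu_0
\end{equation}
for $L^2$-approximation.

\begin{lemma}\label{l5}
We have
\[
\min\bigl(\dec^\dt(\Int),\, \decay(e_n^\dt(\App_j^0))\bigr)
\leq \dec^\dt(\App) \leq \dec^\dt(\Int).
\]
\end{lemma}

\begin{proof}
The second inequality follows by integrating an approximation. For the
first one we use \eqref{g8}, \eqref{g13}, and \eqref{g14} to obtain
\[
\|\App^{(1)}|_Z\|^2 \lesssim \sum_{j \in \N} \|\Int_j^0|_{Z_j}\|^2 +
\sup_{j \in \N} \|\App_j^0|_{Z_j}\|^2 .
\]
As in the proof of Theorem~\ref{t2}.(i), the minima of the two terms
over all sets of $N$ nodes have the decays $2\dec^\dt(\Int)$ and
$2\decay(e_n^\dt(\App_j^0))$. Take the union of the two sets of nodes,
and apply Theorem~\ref{t1}.
\end{proof}

\begin{theo}\label{t3}
Let $\rho := \decay((\alpha_{\nu,j}^{-1})_{\nu,j \in \N})$. Then
\[
\dec^\rn(\App) = \decay\bigl((s_n(\App))_n\bigr) = \rho/2.
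\]
If $\rho > 1$, then
\[
\dec^\dt(\App) = \min\bigl(\rho/2,\, \dec^\dt(\Int)\bigr).
\]
\end{theo}

\begin{proof}
The singular values of $\App$ include all the numbers
$\alpha_{\nu,j}^{-1/2}$. Hence Proposition~\ref{p1}.(ii) yields
\[
\dec^\dt(\App) \leq \dec^\rn(\App) \leq
\decay\bigl((s_n(\App))_n\bigr) \leq \rho/2 .
\]

For $n \geq 1$ we have $s_n(\App_j^0) \leq \alpha_{n,j}^{-1/2}$. For
$f \in H_j^0$ the function $f^* := f - \int f \, d\mu_0$ satisfies
$f = f^* - f^*(a)$. Therefore
\[
s_0(\App_j^0)^2 \leq \alpha_{1,j}^{-1} + k_j(a,a) - 1 \lesssim
\sum_{\nu \in \N} \alpha_{\nu,j}^{-1}.
\]
For $0<p\leq 2$ we obtain
\begin{equation}\label{g15}
\|\App_j^0\|_p^p \lesssim \sum_{\nu \in \N} \alpha_{\nu,j}^{-p/2}
\end{equation}
uniformly in $j$. By \eqref{g3} the same bound holds for
$\sum_n e_n^\rn(\App_j^0)^p$. Together with \eqref{g12} this shows that
Theorem~\ref{t2}.(ii) is applicable. It also shows that the family
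$e_n^\rn(\App_j^0)$ with $j \geq j_0$ has decay at least
$\max(1,\rho)/2$. For each single $j$ the decay is at least $\rho/2$,
again by \eqref{g3}. This proves the first statement.

Let $\rho>1$ and $2/\rho < p < p' < 2$. By \eqref{g4} and \eqref{g15},
\[
\sum_{j \in \N} \sum_{n \in \N_0} e_n^\dt(\App_j^0)^{p'} \lesssim
\sum_{j \in \N} \|\App_j^0\|_p^{p'} < \infty.
\]
Hence $\decay(e_n^\dt(\App_j^0)) \geq \rho/2$, and Lemma~\ref{l5} yields
the second statement.
\end{proof}

\begin{rem}
The proof uses only that $(h_\nu)_\nu$ is an orthonormal basis with
$h_0=1$ and $\sup_\nu |h_\nu(a)| < \infty$. Theorem~\ref{t3} therefore
also holds for Korobov and Walsh spaces with general monotone Fourier
weights, cf.\ \citet{GHHRW19}.
\end{rem}

\subsection{Two Examples}

Let $r_j>0$ with $\sum_j 2^{-r_j} < \infty$. We consider the two kinds
of Fourier weights from \citet[Sec.~3.3]{GHHR22}:
\begin{itemize}
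\item[(PG)]
$\alpha_{\nu,j} := (\nu+1)^{r_j}$, where $r := \min_j r_j > 1/2$,
\item[(EG)]
$\alpha_{\nu,j} := 2^{r_j \cdot \nu^{b_j}}$, where $\inf_j b_j > 0$; in
this case we put $r := \infty$.
\end{itemize}
For $\nu=1,2$ we put
$\rho_\nu := \decay((\alpha_{\nu,j}^{-1})_{j \in \N})$. Thus
$\rho_2 = \log_2(3) \cdot \rho_1$ in the case (PG), and
$\rho_2 = 2^b \rho_1$ in the case (EG) with $b_j = b$.

\begin{theo}\label{t4}
Let $q := 1$ if $a \neq 0$ and $q := 2$ if $a=0$. In both cases,
{\rm (PG)} and {\rm (EG)},
\begin{align*}
\dec^\dt(\Int) &= \min\Bigl(r, \frac{\rho_q-1}{2}\Bigr), &
\dec^\dt(\App) &= \min\Bigl(\frac r2, \frac{\rho_1}{2},
\frac{\rho_q-1}{2}\Bigr), \\
\dec^\rn(\Int) &= \min\Bigl(r+\frac12, \frac{\rho_q}{2}\Bigr), &
\dec^\rn(\App) &= \min\Bigl(\frac r2, \frac{\rho_1}{2}\Bigr).
\end{align*}
\end{theo}

\begin{proof}
Put $r_* := r$ in the case (PG), and let $r_* > 1/2$ be arbitrary in the
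case (EG). For $i \in \{1,2\}$ we have
\begin{equation}\label{g16}
(\nu+1)^{r_*} \lesssim \alpha_{\nu,j}/\alpha_{i,j},
\qquad \nu \geq i,\ j \in \N.
\end{equation}
In the case (EG) this follows from
$r_j (\nu^{b_j} - i^{b_j}) \geq \min_{j'} r_{j'} \cdot (\nu^b - i^b)$
with $b := \inf_j b_j$. Let $f^{[i]}$ denote the part of the Hermite
series of $f \in H_j$ with $\nu \geq i$. By \eqref{g16},
\begin{equation}\label{g17}
|f^{[i]}|_{r_*} \lesssim \alpha_{i,j}^{-1/2} \cdot \|f\|_{H_j}.
\end{equation}

We start with integration. Since $h_1(0)=0$, every $f \in H_j^0$
satisfies $\int f \, d\mu_0 = - f^{[q]}(a)$. Together with \eqref{g17}
this yields $\|\Int_j^0\| \lesssim \alpha_{q,j}^{-1/2}$. Since
$h_q(a) \neq 0$, the function $h_q - h_q(a)$ shows that also
$\|\Int_j^0\| \gtrsim \alpha_{q,j}^{-1/2}$.

Let $\Lambda f$ be the affine interpolant of $f$ at $0$ and $1$. Then
$f - \Lambda f = f^{[2]} - \Lambda f^{[2]}$, so that
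$|f - \Lambda f|_{r_*} \lesssim \alpha_{q,j}^{-1/2} \|f\|_{H_j}$ by
\eqref{g17}. We apply an algorithm for $W^{r_*}$ to $f - \Lambda f$ and
add the integral of $\Lambda f$, which requires two more function
values. Lemma~\ref{l4} gives
\[
e_n(\Int_j^0) \lesssim \alpha_{q,j}^{-1/2} \cdot (n+1)^{-\tau}
\]
for $\tau < r_*$ in the deterministic and for $\tau < r_*+1/2$ in the
randomized setting. In the case (PG) one of the spaces $H_j$ is $W^r$,
and for this $j$ the range of $\tau$ is optimal by Lemma~\ref{l4} and
\eqref{g7}. We conclude that both of the families
$e_n^\dt(\Int_j^0)/\sqrt{n+1}$ and $e_n^\rn(\Int_j^0)$ have the decay
$\min(r+1/2,\rho_q/2)$, and that the second one is square-summable.
Theorem~\ref{t2} yields the claims for integration.

We turn to $L^2$-approximation. From \eqref{g16} we get
$\rho = \min(r,\rho_1)$, so that Theorem~\ref{t3} settles the randomized
setting. For $f \in H_j^0$ we have $f = f^{[1]} - f^{[1]}(a)$. Hence
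\eqref{g17} and Lemma~\ref{l4} imply
\[
e_n^\dt(\App_j^0) \lesssim \alpha_{1,j}^{-1/2} \cdot (n+1)^{-\tau}
\]
for $\tau < r_*/2$. Lemma~\ref{l5} and the inequality
$\dec^\dt(\App) \leq \dec^\rn(\App)$ complete the proof.
\end{proof}

\begin{rem}\label{r2}
For $a \neq 0$ and $r>1$ the deterministic rates agree with those of
\citet{GHRR24}. For $a=0$ they are in general larger, so the upper bound
in \eqref{g1} fails for this anchor. That bound is derived on the tensor
product of the spaces spanned by $1$ and $x-a$, and for $a=0$ the value
at the anchor is the exact integral on this space.

The spaces with Gaussian kernels
$\prod_j \exp(-\sigma_j^2 (x_j-y_j)^2)$, where
$\sum_j \sigma_j^2 < \infty$, correspond to the case (EG) with $b_j=1$
and $2^{-r_j} \asymp \sigma_j^2$. See \citet[Thm.~5.8]{GHHR22} for
$L^2$-approximation and \citet[Sec.~4.1]{GRR25} for integration. The
isomorphisms rescale each variable and multiply by a positive function,
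so they preserve the active variables for $a=0$. Theorem~\ref{t4} then
applies with $\rho_1 = \decay((\sigma_j^2)_j)$ and $\rho_2 = 2\rho_1$,
and it replaces the value $(\rho_1-1)/2$ stated in \citet{GRR25}.
\end{rem}

\section{Nested Subspace Sampling}\label{s6}

We return to the general setting of Section~\ref{s2}, and we let $S_j$
be the embedding of $H_j$ into the $L^2$-space of a finite measure. The
measure is scaled such that $\|w_j\|=1$. For $\rho>1$ and
$\lambda \in {]1/2,\infty]}$ we consider the following assumptions:
\begin{itemize}
\item[(N1)]
$s_n(S_j^0) \lesssim j^{-\rho/2} \cdot (n+1)^{-\tau}$ for every
$\tau < \lambda$, and $\decay((s_n(S_j^0))_n) = \lambda$ for some $j$,
\item[(N2)]
$\min(\|\xi_j\|,\|T_j\|) \gtrsim j^{-\rho/2}$ for all sufficiently large
$j$.
\end{itemize}
They hold, for instance, for a probability measure and
$k_j := 1 + j^{-\rho} m$ with $m(a,a)=0$, provided that the singular
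values for $H(m)$ have decay $\lambda$ and that $H(m)$ contains a
function with non-zero integral and a function with non-zero variance.

\begin{theo}\label{t5}
Assume that {\rm (N1)} and {\rm (N2)} are satisfied, and consider the
nested subspace sampling model with exponent $\beta>0$. Then
\[
\dec^\dt(S) = \dec^\rn(S) = \min\Bigl( \lambda,\,
\frac{\rho}{2(1+\beta)},\, \frac{\rho-1}{2\beta} \Bigr).
\]
\end{theo}

\begin{proof}
First we bound $\dec^\rn(S)$ from above. The bound $\lambda$ follows
from Proposition~\ref{p1}.(ii) and (N1). Let $A$ be a simple algorithm
with $c(A) \leq N$, where $N$ is large. No variable $j > N^{1/\beta}$ is
active at any of its nodes. Hence
\[
\|S-A\|^2 \geq \sum_{j > N^{1/\beta}} \|\xi_j\|^2 \gtrsim
N^{-(\rho-1)/\beta}.
\]
Next put $m := \lceil (2N)^{1/(1+\beta)} \rceil$. For $m < j \leq 2m$
choose a unit vector $f_j \in H_j^0$ with
$\|T_j f_j\| \gtrsim m^{-\rho/2}$, and let $F \subseteq \HH$ be the span
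of these vectors. On $F$ we have $\|Sf\| \gtrsim m^{-\rho/2} \|f\|$. At
most $N/m^\beta \leq m/2$ nodes have an active variable $j>m$. Hence
every realization of $A$ vanishes on a subspace of $F$ of dimension at
least $m/2$. In terms of the Hilbert-Schmidt norm we obtain
\[
\|S-A\|^2 \geq m^{-1} \cdot \E \|(S-A)|_F\|_2^2 \gtrsim m^{-\rho}.
\]

Now we bound $\dec^\dt(S)$ from below. By Theorem~\ref{t1} and
Example~\ref{e1} it suffices to consider the first-order problem for the
blocks $B_\ell$ with $c_\ell = 2^{\ell\beta}$. Let
$\max(1/\lambda,2/\rho) < p \leq 2$. By Jensen's inequality, every
compact operator $X$ satisfies $\|X\|_p^p \leq \sum_i \|X u_i\|^p$ for
every orthonormal basis $(u_i)_i$, with equality for a basis of singular
vectors. We apply this to the tensor products of the vectors $v_j$ and
of the singular vectors of $S_j^0$. Using (N1) we get
\[
\|S^0_{B_\ell}\|_p^p \leq \prod_{j \in B_\ell} (1 + \|S_j^0\|_p^p) - 1
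\lesssim 2^{\ell (1-\rho p/2)}.
\]
Let $0<\eps<1/2$. By \eqref{g4} we have
$e^\dt_{n_\ell}(S^0_{B_\ell}) \leq \eps/\ell$ for
\[
n_\ell := \bigl\lfloor (C_p \, \|S^0_{B_\ell}\|_p \cdot \ell/\eps)^p
\bigr\rfloor \lesssim \ell^p \cdot 2^{\ell (1-\rho p/2)} \cdot \eps^{-p}.
\]
Only finitely many $n_\ell$ are non-zero. By the Cauchy-Schwarz
inequality the first-order problem can thus be solved with error
$O(\eps)$ and cost $\sum_\ell 2^{\ell\beta} n_\ell$.

If $\rho > 1+\beta$, then the cost is $O(\eps^{-p})$ for every
$p \leq 2$ that exceeds $1/\lambda$ and $2(1+\beta)/\rho$. This yields
the claim in this case. If $\rho \leq 1+\beta$, we take $p := 2$. Then
$n_\ell=0$ for $\ell > L$, where $2^L \leq \eps^{-2/(\rho-1)-o(1)}$ as
$\eps \to 0$. The cost is at most a constant multiple of
\[
L^3 \cdot 2^{L(1+\beta-\rho)} \cdot \eps^{-2} \leq
\eps^{-2\beta/(\rho-1)-o(1)}.
\qedhere
\]
\end{proof}

\begin{rem}
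The first half of the proof applies to all linear functionals, if a
functional that vanishes on the spaces $H_\fu^0$ with $\max \fu > k$ is
charged $k^\beta$. Under (N1) and (N2) such functionals therefore do not
give a better order than function values. Cf.\ \citet{HGW23}.
\end{rem}

\appendix

\section{Linear Algorithms in the Randomized Setting}

We prove Proposition~\ref{p1}.(ii). The argument combines the averaging
technique of \citet{Bak59}, used with Gaussian measures as in
\citet{Hei92}, with a separation argument. For algorithms that use
arbitrary linear functionals, results of this kind go back to
\citet{Nov92}.

Let $N \in \N$, and let $\mathcal A$ be the set of deterministic linear
algorithms with cost at most $16N$. For $A \in \mathcal A$ put
$W_A := (S-A)^*(S-A)$.

\begin{lemma}\label{la}
For every positive semi-definite operator $C$ on $H$ with
$\tr(C) \leq 1$,
\[
\inf_{A \in \mathcal A} \tr(C W_A) \leq (32 \cdot e_N^\rn(S))^2 .
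\]
\end{lemma}

\begin{proof}
Denote the infimum by $t^2$. Let $B$ be a randomized algorithm with cost
at most $N$ and error $\eps$. Let $\tilde B$ be obtained from $B$ by
stopping, with output zero, before the cost would exceed $16N$. Consider
a centered Gaussian random element $f$ of $H$ with covariance $C/16$
that is independent of $\omega$.

Condition on $\omega$ and on the values observed by $\tilde B$. Then $f$
is Gaussian, and its covariance is the same as if the nodes had been
fixed in advance. This follows by induction on the number of nodes, see
\citet[Chap.~6]{TWW88}. For fixed nodes the conditional mean of $Sf$ is
given by an algorithm $A \in \mathcal A$. Hence the conditional
covariance of $Sf$ has the trace $\tr(C W_A)/16 \geq t^2/16$.

Every Gaussian random element $U$ of a Hilbert space, centered or not,
satisfies $\E\|U\|^4 \leq 3 (\E\|U\|^2)^2$. By the Paley-Zygmund
inequality, $\|U\|^2 \geq \E\|U\|^2/4$ with probability at least $3/16$.
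Consequently, $\|Sf - \tilde B f\| \geq t/8$ with probability at least
$3/16$. By Markov's inequality, each of the events $\{\|f\|>1\}$ and
$\{\|f\| \leq 1 \text{ and $B$ is stopped early}\}$ has probability at
most $1/16$. Therefore
\[
\eps^2 \geq \E \bigl( 1_{\{\|f\| \leq 1\}} \cdot \|Sf - Bf\|^2 \bigr)
\geq \frac{1}{16} \cdot \frac{t^2}{64}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}.{\rm (ii)}]
Let $0 < \delta < s_{32N}(S)$. There is a subspace of dimension $32N$ on
which $\|Sf\| \geq \delta \|f\|$. Let $C$ be the orthogonal projection
onto this subspace, divided by $32N$. Every $A \in \mathcal A$ has rank
at most $16N$, so that $\tr(C W_A) \geq \delta^2/2$. Lemma~\ref{la}
yields the first statement.

Let $S$ be compact, and let $\mathcal W$ be the convex hull of the
operators $W_A$ with $A \in \mathcal A$. The squared errors of the
simple algorithms with $c(A) \leq 16N$ are precisely the norms of the
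elements of $\mathcal W$. Let $t^2$ be the infimum of these norms, and
assume that $t>0$. In the space of compact self-adjoint operators we
separate $\mathcal W$ from the open ball of radius $t^2$. This gives a
self-adjoint operator $C$ of trace norm one with $\tr(CW) \geq t^2$ for
all $W \in \mathcal W$. Since each $W$ is positive semi-definite, we may
replace $C$ by its positive part. Lemma~\ref{la} yields
$t \leq 32 \cdot e_N^\rn(S)$.
\end{proof}

{\small

\begin{thebibliography}{99}

\bibitem[Bakhvalov(1959)]{Bak59}
N.~S. Bakhvalov.
\newblock On the approximate calculation of multiple integrals.
\newblock \emph{Vestnik Moskov. Univ. Ser. Mat. Meh. Astr. Fiz. Him.},
4:3--18, 1959. In Russian.

\bibitem[Cohen and Dolbeault(2022)]{CD22}
A.~Cohen and M.~Dolbeault.
\newblock Optimal pointwise sampling for $L^2$ approximation.
\newblock \emph{J. Complexity}, 68:101602, 2022.

\bibitem[Creutzig et~al.(2009)]{CDMR09}
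J.~Creutzig, S.~Dereich, T.~M\"uller-Gronbach, and K.~Ritter.
\newblock Infinite-dimensional quadrature and approximation of
distributions.
\newblock \emph{Found. Comput. Math.}, 9:391--429, 2009.

\bibitem[Dick and Gnewuch(2014)]{DG14}
J.~Dick and M.~Gnewuch.
\newblock Infinite-dimensional integration in weighted Hilbert spaces:
anchored decompositions, optimal deterministic algorithms, and
higher-order convergence.
\newblock \emph{Found. Comput. Math.}, 14:1027--1077, 2014.

\bibitem[Dolbeault et~al.(2023)]{DKU23}
M.~Dolbeault, D.~Krieg, and M.~Ullrich.
\newblock A sharp upper bound for sampling numbers in $L_2$.
\newblock \emph{Appl. Comput. Harmon. Anal.}, 63:113--134, 2023.

\bibitem[D\~ung and Nguyen(2024)]{DN24}
D.~D\~ung and V.~K. Nguyen.
\newblock Optimal numerical integration and approximation of functions
on $\R^d$ equipped with Gaussian measure.
\newblock \emph{IMA J. Numer. Anal.}, 44:1242--1267, 2024.

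\bibitem[Gnewuch(2013)]{Gne13}
M.~Gnewuch.
\newblock Lower error bounds for randomized multilevel and changing
dimension algorithms.
\newblock In \emph{Monte Carlo and Quasi-Monte Carlo Methods 2012},
pages 399--415. Springer, 2013.

\bibitem[Gnewuch and Wnuk(2020)]{GW20}
M.~Gnewuch and M.~Wnuk.
\newblock Explicit error bounds for randomized Smolyak algorithms and an
application to infinite-dimensional integration.
\newblock \emph{J. Approx. Theory}, 251:105342, 2020.

\bibitem[Gnewuch et~al.(2017)]{GHHR17}
M.~Gnewuch, M.~Hefter, A.~Hinrichs, and K.~Ritter.
\newblock Embeddings of weighted Hilbert spaces and applications to
multivariate and infinite-dimensional integration.
\newblock \emph{J. Approx. Theory}, 222:8--39, 2017.

\bibitem[Gnewuch et~al.(2019)]{GHHRW19}
M.~Gnewuch, M.~Hefter, A.~Hinrichs, K.~Ritter, and G.~W. Wasilkowski.
\newblock Embeddings for infinite-dimensional integration and
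$L_2$-approximation with increasing smoothness.
\newblock \emph{J. Complexity}, 54:101406, 2019.

\bibitem[Gnewuch et~al.(2022)]{GHHR22}
M.~Gnewuch, M.~Hefter, A.~Hinrichs, and K.~Ritter.
\newblock Countable tensor products of Hermite spaces and spaces of
Gaussian kernels.
\newblock \emph{J. Complexity}, 71:101654, 2022. arXiv:2110.05778.

\bibitem[Gnewuch et~al.(2024)]{GHRR24}
M.~Gnewuch, A.~Hinrichs, K.~Ritter, and R.~R\"u{\ss}mann.
\newblock Infinite-dimensional integration and $L^2$-approximation on
Hermite spaces.
\newblock \emph{J. Approx. Theory}, 300:106027, 2024. arXiv:2304.01754.

\bibitem[Gnewuch et~al.(2025)]{GRR25}
M.~Gnewuch, K.~Ritter, and R.~R\"u{\ss}mann.
\newblock Multi- and infinite-variate integration and
$L^2$-approximation on Hilbert spaces with Gaussian kernels.
\newblock arXiv:2412.05368, version of December 2025.

\bibitem[Gnewuch et~al.(2026)]{GKR26}
M.~Gnewuch, P.~Kritzer, and K.~Ritter.
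\newblock Embeddings of reproducing kernel Hilbert spaces with general
weights.
\newblock arXiv:2604.27160, 2026.

\bibitem[Goda et~al.(2024)]{GKS24}
T.~Goda, Y.~Kazashi, and Y.~Suzuki.
\newblock Randomizing the trapezoidal rule gives the optimal RMSE rate
in Gaussian Sobolev spaces.
\newblock \emph{Math. Comp.}, 93:1655--1676, 2024.

\bibitem[Harsha et~al.(2023)]{HGW23}
K.~Harsha, M.~Gnewuch, and M.~Wnuk.
\newblock Infinite-variate $L^2$-approximation with nested subspace
sampling.
\newblock arXiv:2301.13177, 2023.

\bibitem[Heinrich(1992)]{Hei92}
S.~Heinrich.
\newblock Lower bounds for the complexity of Monte Carlo function
approximation.
\newblock \emph{J. Complexity}, 8:277--300, 1992.

\bibitem[Hickernell et~al.(2010)]{HMNR10}
F.~J. Hickernell, T.~M\"uller-Gronbach, B.~Niu, and K.~Ritter.
\newblock Multi-level Monte Carlo algorithms for infinite-dimensional
integration on $\R^\N$.
\newblock \emph{J. Complexity}, 26:229--254, 2010.

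\bibitem[Kuo et~al.(2010)]{KSWW10}
F.~Y. Kuo, I.~H. Sloan, G.~W. Wasilkowski, and H.~Wo\'zniakowski.
\newblock Liberating the dimension.
\newblock \emph{J. Complexity}, 26:422--454, 2010.

\bibitem[Nguyen(2026)]{Ngu26}
V.~K. Nguyen.
\newblock Optimal numerical integration for functions in fractional
Gaussian Sobolev spaces.
\newblock arXiv:2604.03659, 2026.

\bibitem[Novak(1992)]{Nov92}
E.~Novak.
\newblock Optimal linear randomized methods for linear operators in
Hilbert spaces.
\newblock \emph{J. Complexity}, 8:22--36, 1992.

\bibitem[Plaskota and Wasilkowski(2011)]{PW11}
L.~Plaskota and G.~W. Wasilkowski.
\newblock Tractability of infinite-dimensional integration in the worst
case and randomized settings.
\newblock \emph{J. Complexity}, 27:505--518, 2011.

\bibitem[Rhee and Glynn(2015)]{RG15}
C.-H. Rhee and P.~W. Glynn.
\newblock Unbiased estimation with square root convergence for SDE
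models.
\newblock \emph{Oper. Res.}, 63:1026--1043, 2015.

\bibitem[Smolyak(1963)]{Smo63}
S.~A. Smolyak.
\newblock Quadrature and interpolation formulas for tensor products of
certain classes of functions.
\newblock \emph{Soviet Math. Dokl.}, 4:240--243, 1963.

\bibitem[Traub et~al.(1988)]{TWW88}
J.~F. Traub, G.~W. Wasilkowski, and H.~Wo\'zniakowski.
\newblock \emph{Information-Based Complexity}.
\newblock Academic Press, New York, 1988.

\bibitem[von Neumann(1939)]{Neu39}
J.~von Neumann.
\newblock On infinite direct products.
\newblock \emph{Compositio Math.}, 6:1--77, 1939.

\bibitem[Wasilkowski(2012)]{Was12}
G.~W. Wasilkowski.
\newblock Liberating the dimension for $L_2$-approximation.
\newblock \emph{J. Complexity}, 28:304--319, 2012.

\end{thebibliography}

}

\end{document}
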